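# Stability in inverse problems for semilinear elliptic PDE with a focusing nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how stably the coefficients of a semilinear elliptic equation are determined by its Cauchy data. Linearizing at a fixed solution leads to the Calderón problem, which is exponentially ill-posed. We show that a focusing nonlinearity can remove this ill-posedness. For the Kerr equation $\Delta u+Vu+q|u|^2u=0$ in dimensions two and three, an arbitrary smooth $V$ and a nearly constant $q>0$ are determined with Hölder stability, with any exponent below one. For the critical equation $\Delta_gu+Vu+u^5=0$ on an arbitrary compact three-manifold, small Cauchy data and a coarse energy bound determine $g$ and $V$ up to gauge with Hölder stability. For the Liouville equation we obtain Lipschitz stability. The proofs use solutions that oscillate or concentrate in the interior, and show that this behaviour is forced by their Cauchy data.

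## 1. Introduction

### Motivation

Consider the equation
$$\Delta u+a(x,u)=0 \tag{1.1}$$
in a bounded smooth domain $\Omega\subseteq\mathbb R^n$. We write $\gamma u=(u|_{\partial\Omega},\partial_\nu u|_{\partial\Omega})$, and $\|\gamma u\|$ denotes the norm in $H^1(\partial\Omega)\times L^2(\partial\Omega)$. The boundary measurements are the Cauchy data sets
$$C_a=\{\gamma u: u\in C^2(\overline\Omega)\text{ solves (1.1)}\},\qquad C_a^R=\{\gamma u: u\text{ solves (1.1)},\ \|u\|_{C^2(\overline\Omega)}\le R\}.$$

Uniqueness for this inverse problem has been studied by first order linearization [IS94], and by higher order linearization [FO20, LLLS21] following the work [KLU18] on wave equations. Johansson, Nurminen and Salo [JNS23, JNS25] proved that a general nonlinearity is determined up to gauge near any fixed solution. They need neither the sign condition $\partial_ua\le0$ nor well-posedness of the Dirichlet problem. We consider the quantitative question:

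> If $C_{a_1}$ and $C_{a_2}$ agree up to an error $\varepsilon$, how close are $a_1$ and $a_2$?

For linear equations the answer is a negative power of $|\log\varepsilon|$ [Al88], and this cannot be improved [Ma01]. The estimates for nonlinear equations in [LLLS21, CHY20] are also logarithmic. Hölder and Lipschitz estimates are known for nonlinearities independent of $x$, which can be read off at the boundary [Ki23, Ch22]. For linearized problems, stability improves when the wave number is large [LSX22].

The closest earlier result that we know is due to Busch, Liimatainen, Salo and Tzou [BLST25]. They recover small conformal perturbations of an analytic metric from areas of minimal surfaces, with Hölder stability. Large boundary data have been used to prove uniqueness for fully nonlinear and degenerate equations [Li26a, Li26b]. Uniqueness in the smooth anisotropic Calderón problem was announced in [OA26], but that problem is linear and remains exponentially unstable.

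In this article we show that when the sign condition fails strongly, that is, when the nonlinearity is superlinear and focusing, the inverse problem can be far more stable than its linearization.

### Results

Our main result concerns complex valued solutions of the Kerr, or nonlinear Helmholtz, equation
$$P_a(u):=\Delta u+V(x)u+q(x)|u|^2u=0, \tag{1.2}$$
where we identify the nonlinearity with the pair $a=(q,V)$ of real functions. The frequency is fixed and is included in $V$. See [GKM22] for uniqueness in the corresponding scattering problem.

**Theorem 1.1.** *Let $n\in\{2,3\}$. There are $m_0\in\mathbb N$ and $c_0>0$, depending only on $\Omega$, with the following property. Let $\mathcal K\subseteq C^\infty(\overline\Omega,\mathbb R)^2$ be a bounded set of pairs $(q,V)$ with $\|q-1\|_{C^{m_0}}\le c_0$. Let $0<\mu<1$, $\kappa>0$ and $k\ge0$. There is $C>0$ such that if $a_1,a_2\in\mathcal K$, $0<\varepsilon\le1$ and*
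$$\sup_{c\in C_{a_1}^R}\operatorname{dist}(c,C_{a_2})<\varepsilon,\qquad R=\varepsilon^{-\kappa}, \tag{1.3}$$
*then*
$$\|q_1-q_2\|_{C^k(\overline\Omega)}+\|V_1-V_2\|_{C^k(\overline\Omega)}\le C\varepsilon^\mu .$$

There is no smallness, sign, support or spectral condition on the potentials. Scaling $u$ replaces the constant $1$ by any positive constant. In particular, a known focusing cubic term makes the recovery of an arbitrary smooth potential almost Lipschitz stable. For $q\equiv0$ the estimate is false for every $\mu>0$ by [Ma01].

**Remark.** The solution for $a_2$ in (1.3) is not required to satisfy any interior bound, unlike in [JNS23], or to lie on any particular branch. The proof uses (1.3) only for small solutions and for $n+1$ one-parameter families of nonlinear plane waves. For these solutions the direct problem is Lipschitz stable, with a constant polynomial in the amplitude (Remark 3.4). Thus the theorem does not come from an exponential sensitivity of the data.

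At the critical exponent we can treat an unknown geometry, and small Cauchy data suffice. Let $(M,g)$ be a compact connected Riemannian three-manifold with nonempty boundary $\Sigma$, and consider real solutions of
$$\Delta_gu+Vu+u^5=0 . \tag{1.4}$$
Here $\gamma u=(u|_\Sigma,\partial_\nu u\,dS_g)$, with the norm $\|\cdot\|_*$ of $C^2(\Sigma)\times L^1(\Sigma)$. We write
$$\mathcal E(u)=\int_Mu^6\,dV_g,\qquad U(y)=(1+|y|^2/3)^{-1/2},\qquad \mathcal S=\int_{\mathbb R^3}U^6\,dy.$$

The problem has a gauge invariance. Let $\Psi$ be a diffeomorphism that fixes $\Sigma$ pointwise, and let $\beta>0$ satisfy $\beta=1$ and $\partial_\nu\beta=0$ on $\Sigma$. Then $u\mapsto\beta^{-1}u\circ\Psi$ preserves $\gamma u$ and $\mathcal E(u)$, and maps solutions for $(g,V)$ to solutions for
$$T_{\Psi,\beta}(g,V)=\big(\beta^4\Psi^*g,\ \beta^{-5}(\Delta_{\Psi^*g}+V\circ\Psi)\beta\big).$$

**Theorem 1.2.** *There is an absolute constant $\mu>0$ with the following property. Let $M_1,M_2$ be compact connected three-manifolds with the same boundary $\Sigma$, and let $r>0$. Let $(g_j,V_j)$ range over a $C^\infty$-compact set of pairs on $M_j$ for which $0$ is not a Dirichlet eigenvalue of $\Delta_{g_j}+V_j$. Suppose that for every solution $u_1$ on $M_1$ with $\|\gamma u_1\|_*\le r$ and $\mathcal E(u_1)\le\frac54\mathcal S$, there is a solution $u_2$ on $M_2$ with*
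$$\|\gamma u_1-\gamma u_2\|_*\le\varepsilon,\qquad \mathcal E(u_2)\le\mathcal E(u_1)+\tfrac12\mathcal S .$$
*If $0<\varepsilon\le\varepsilon_0$, there are a diffeomorphism $\Psi:M_1\to M_2$ and a function $\beta$ as above such that*
$$\|(g_1,V_1)-T_{\Psi,\beta}(g_2,V_2)\|_{C^k(M_1)}\le C_k\varepsilon^\mu\quad\text{for all }k .$$
*The constants $\varepsilon_0$ and $C_k$ depend only on $r$, $k$ and the two compact sets.*

The energy condition does not involve $\varepsilon$. It plays the role of the a priori bound in [JNS23], but unlike that bound it allows solutions to concentrate.

In two dimensions, concentration gives a Lipschitz estimate in an infinite dimensional class of coefficients.

**Theorem 1.3.** *Let $\Omega'\Subset\Omega\subseteq\mathbb R^2$ and $A>0$. There are $R,C,\varepsilon_0>0$ with the following property. Let $K_1,K_2\in C^\infty(\overline\Omega)$ be positive, with $\|\log K_j\|_{C^2}\le A$. Suppose that for every real solution of $\Delta u_1+K_1e^{u_1}=0$ with $\|\nabla u_1\|_{L^2(\partial\Omega)}\le R$, there is a real solution of $\Delta u_2+K_2e^{u_2}=0$ with $\|\gamma u_1-\gamma u_2\|\le\varepsilon\le\varepsilon_0$. Then*
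$$\|\nabla\log K_1-\nabla\log K_2\|_{L^\infty(\Omega')}\le C\varepsilon .$$
*In particular, if $K_1=K_2$ outside $\Omega'$, then $\|K_1-K_2\|_{C^1(\overline\Omega)}\le C\varepsilon$.*

We do not know whether Theorem 1.1 holds for all positive $q$, or with real solutions only.

### Methods

For $q=1$ and $V=0$, equation (1.2) has the solutions $h^{-1}e^{i\omega\cdot x/h}$ with $|\omega|=1$. A large amplitude thus creates a short wavelength. The linearization at such a wave has real characteristics, which is the modulational instability of [BT66]. Its oscillating solutions detect the Fourier components of the coefficients at frequencies of size $1/h$, at polynomial cost. The possibility of improving resolution by nonlinear wave mixing has been discussed in optics [BF13].

The main difficulty is that a solution $u_2$ with almost the same Cauchy data as a plane wave $u_1$ might look quite different in the interior. Carleman estimates lose at least a factor $e^{C/h}$ here. We prove instead an integral identity for $w=u_2/u_1$ which bounds the Ginzburg–Landau energy
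$$\int_\Omega h^2|\nabla w|^2+(|w|^2-1)^2\,dx$$
by the Cauchy data, for every solution $u_2$. Division by a solution is a device from [LM99]. Combinations of Pohozaev and momentum identities have been used to exclude travelling waves [Gr03].

We then obtain an elliptic pseudodifferential system for $(q_1-q_2,V_1-V_2)$, and small solutions remove its kernel. The nonlinear estimate follows by interpolation, in the manner of [SU09].

For Theorems 1.2 and 1.3 we use the boundary values to place a bubble at any given point, by the reduction method of [Re90]. The bubble acts as an interior point source. Its boundary data give the Poisson embedding of [LLS20] up to scalar factors.

Section 2 constructs the nonlinear plane waves, and Section 3 proves their rigidity. Theorem 1.1 is proved in Section 4. Section 5 studies concentrating solutions, and Theorems 1.2 and 1.3 are proved in Sections 6 and 7. An appendix contains the Runge approximation result that we need.

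## 2. Nonlinear plane waves

In this section we construct large oscillating solutions of (1.2), and solutions of the equation linearized at them.

In Sections 2–4 we have $n\le3$, so $H^1\subseteq L^6$. We may assume that $\mathcal K$ is compact. We extend $q-1$ and $V$ to $C_c^\infty(\mathbb R^n)$ by Seeley's linear extension operator. We work in a ball $B$ centred at $0$, which will be shrunk finitely many times. Its initial radius is so large that $\overline\Omega\subseteq B$ at the end.

We call an object *nearly flat* if it does not depend on $V$ or $h$, and is as close as needed, in a fixed $C^k$ norm, to its value for $q=1$. Finitely many such requirements determine $m_0$ and $c_0$. All other constants, including the upper bound $h_0$ for $h$, are uniform on $\mathcal K$ and may depend on it. For functions, $O(h^N)$ is meant in $C^\infty(\overline B)$.

If $\rho>0$ and $\phi$ are real, then $u=h^{-1}\rho e^{i\phi/h}$ solves (1.2) if and only if
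$$|\nabla\phi|^2=q\rho^2+h^2(V+\rho^{-1}\Delta\rho),\qquad \operatorname{div}(\rho^2\nabla\phi)=0 . \tag{2.1}$$

**Lemma 2.1.** *Let $|\omega|=1$. There are $\rho=\rho_0+O(h^2)$ and $\phi=\phi_0+O(h^2)$, bounded in $C^\infty(\overline B\times[0,h_0])$, which satisfy (2.1) to infinite order at $h=0$. With $J_0=\rho_0^2\nabla\phi_0$, there is a smooth vector field $X$ such that*
$$\operatorname{div}X=n,\qquad [X,J_0]=-J_0 . \tag{2.2}$$
*The triple $(\rho_0,\phi_0,X)$ is nearly flat, and it equals $(1,\omega\cdot x,x\cdot\nabla)$ when $q=1$.*

*Proof.* By the implicit function theorem and Schauder estimates, the problem
$$\operatorname{div}(q^{-1}|\nabla\phi_0|^2\nabla\phi_0)=0,\qquad\phi_0|_{\partial B}=\omega\cdot x$$
has a smooth solution close to $\omega\cdot x$. Put $\rho_0^2=|\nabla\phi_0|^2/q$.

Insert $\phi\sim\sum h^{2j}\phi_j$ and $\rho^2\sim\sum h^{2j}r_j$ in (2.1). For $j\geq1$ the first equation gives $qr_j=2\nabla\phi_0\cdot\nabla\phi_j$ up to known terms. The second then prescribes
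$$\operatorname{div}\big(q^{-1}|\nabla\phi_0|^2\nabla\phi_j+2q^{-1}(\nabla\phi_0\cdot\nabla\phi_j)\nabla\phi_0\big).$$
We solve this uniformly elliptic equation with zero boundary values, and sum the two series by Borel's lemma.

To construct $X$, rotate so that $\omega=e_1$. On $\{x_1=0\}$ put $y_2=\int_0^{x_2}J_0\cdot e_1\,dx_2$, and $y_3=x_3$ if $n=3$. Extend these functions to be constant along the flow of $J_0$, and let $y_1$ be the flow time from $\{x_1=0\}$. On a smaller ball, $y$ is a coordinate system close to $x$ in which $J_0=\partial_{y_1}$. Its Jacobian is $1$ on $\{x_1=0\}$, and hence everywhere because $\operatorname{div}J_0=0$. Take $X=\sum y_l\partial_{y_l}$. ∎

Write $J=\rho^2\nabla\phi$ and $Q=q\rho^4$, and define
$$D_hw=h^2\operatorname{div}(\rho^2\nabla w)+2ihJ\cdot\nabla w,\qquad \mathcal P(w)=D_hw+Q(|w|^2-1)w .$$
For $u=h^{-1}\rho e^{i\phi/h}$, a direct computation gives
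$$h^4\bar uP_a(uw)=\mathcal P(w)+h^4\bar uP_a(u)w . \tag{2.3}$$
We have $\mathcal P(1+z)=\mathcal Lz+N(z)$, where
$$\mathcal Lz=D_hz+2Q\operatorname{Re}z,\qquad N(z)=Q(|z|^2+2z\operatorname{Re}z+|z|^2z).$$

On $D=\Omega$ or $D=B$ we use the real inner product $\langle f,g\rangle=\operatorname{Re}\int_Df\bar g\,dx$, and $\equiv$ means equality up to integrals over $\partial D$. Let $j(w)=\operatorname{Im}(\bar w\nabla w)$. Regarding vector fields as derivations, we have
$$2\operatorname{Im}(X\bar w\,Jw)=X(j\cdot J)-J(j\cdot X)-j\cdot[X,J].$$
For a real function $\theta$, integration by parts therefore gives
$$-\langle D_hw,Xw+\theta w\rangle\equiv\int_D h^2A_\theta(\nabla w)+h(2\theta J-\tilde J)\cdot j(w)+\tfrac12h^2\rho^2\nabla\theta\cdot\nabla|w|^2\,dx, \tag{2.4}$$
where
$$A_\theta(\xi)=\rho^2\operatorname{Re}\sum_{k,l}\partial_kX^l\,\xi_k\bar\xi_l+\big(\theta\rho^2-\tfrac12\operatorname{div}(\rho^2X)\big)|\xi|^2,$$
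$$\tilde J=[X,J]+(\operatorname{div}X)J-(\operatorname{div}J)X .$$
The boundary integrands in (2.4) are bounded by $C(|\nabla w|^2+|w||\nabla w|)$. The definition of $\tilde J$ and (2.2) show that
$$\operatorname{div}\tilde J=0,\qquad \tilde J=(n-1)J_0+O(h^2). \tag{2.5}$$

**Lemma 2.2.** *For $h\le h_0$ and $z\in C^2(\overline D)$ one has*
$$\|z\|_{H^1(D)}\le Ch^{-2}\big(\|\mathcal Lz\|_{L^2(D)}+\|\gamma z\|\big). \tag{2.6}$$
*After shrinking $B$, the operator $\mathcal L$ has a real linear right inverse $L^2(B)\to H^2(B)$ of norm at most $Ch^{-4}$. Both statements remain true if $\rho$ and $\phi$ are changed by $O(h^\infty)$.*

*Proof.* With $\theta=(n-1)/2$, formula (2.4) gives
$$-\langle\mathcal Lz,Xz+\theta z\rangle\equiv\int_Dh^2A_\theta(\nabla z)+(\operatorname{div}(QX)-2\theta Q)(\operatorname{Re}z)^2+h(2\theta J-\tilde J)\cdot j(z)\,dx .$$
For $q=1$ and $h=0$ one has $A_\theta(\xi)=\frac12|\xi|^2$ and $\operatorname{div}(QX)-2\theta Q=1$. Hence both are uniformly positive. By (2.5), the last term is at most $Ch^3\|z\|_{H^1}^2$ in absolute value. The Poincaré inequality with a boundary term now gives
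$$h^2\|z\|_{H^1}^2\le C\|\mathcal Lz\|_{L^2}\|z\|_{H^1}+C\|\gamma z\|^2,$$
which implies (2.6).

The adjoint is $\mathcal L+2ih\operatorname{div}J=\mathcal L+O(h^\infty)$, so it also satisfies (2.6) on $C_c^\infty(B)$. By duality, $\mathcal L$ has a right inverse on $L^2(B)$ of norm at most $Ch^{-2}$. The interior $H^2$ estimate loses a further factor $h^{-2}$. ∎

**Lemma 2.3.** *After shrinking $B$ and changing $\rho$ and $\phi$ by $O(h^\infty)$, the function $u_{\omega,h}=h^{-1}\rho e^{i\phi/h}$ solves (1.2) exactly in $B$.*

*Proof.* By (2.3) we must solve $\mathcal Lz=-N(z)-e(1+z)$, where $e=O(h^\infty)$. With the right inverse from Lemma 2.2, this is a fixed point equation for a contraction of the ball of radius $h^5$ in $H^2(B)$. The solution is $O(h^\infty)$ in $H^2$. By interior regularity it is $O(h^\infty)$ in $C^\infty$ on a smaller ball. Replace $\rho$ by $\rho|1+z|$ and $\phi$ by $\phi+h\arg(1+z)$. ∎

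From now on $\mathcal P$ and $\mathcal L$ are formed with the exact solution. Then $\operatorname{div}J=0$, and $\mathcal L$ is formally symmetric. For a unit vector $\sigma$ let
$$\ell(\sigma)=(2+4(\omega\cdot\sigma)^2)^{1/2}.$$

**Lemma 2.4.** *After shrinking $B$, there are a real function $S(x,\sigma)$ and a function $b(x,\sigma,h)$, bounded in $C^\infty$ in all variables, with the following property. For all $\sigma$ and $h\le h_0$ there are $v,v'$ with $\mathcal Lv=\mathcal Lv'=0$, $\|v\|_{C^1}+\|v'\|_{C^1}\le Ch^{-1}$ and*
$$\operatorname{Re}v+i\operatorname{Re}v'=e^{iS/h}b+O(h^\infty).$$
*The pair $(S,b|_{h=0})$ is nearly flat, and it equals $(\ell(\sigma)\sigma\cdot x,1)$ when $q=1$.*

*Proof.* Regard $\mathcal L$ as a real $2\times2$ system for $(\operatorname{Re}z,\operatorname{Im}z)$, and complexify it. With $k=\nabla\phi_0$, its semiclassical principal symbol is $\rho_0^2$ times the Hermitian matrix
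$$\begin{pmatrix}2|k|^2-|\xi|^2&-2ik\cdot\xi\\ 2ik\cdot\xi&-|\xi|^2\end{pmatrix}.$$
The larger eigenvalue
$$\lambda(x,\xi)=|k|^2-|\xi|^2+(|k|^4+4(k\cdot\xi)^2)^{1/2}$$
is simple. It vanishes exactly when $\xi\ne0$ and $|\xi|^2=2|k|^2+4(k\cdot\xi)^2/|\xi|^2$. On this set the kernel is spanned by $(1,2ik\cdot\xi/|\xi|^2)$, and
$$\xi\cdot\partial_\xi\lambda=-\frac{|\xi|^4}{|\xi|^2-|k|^2}<0 .$$

Consider the eikonal equation $\lambda(x,\nabla S)=0$, with $S=0$ and $\sigma\cdot\nabla S>0$ on $\sigma^\perp$. For $q=1$ its solution is $\ell(\sigma)\sigma\cdot x$, and the rays are parallel lines uniformly transversal to $\sigma^\perp$. For $q$ close to $1$, the method of characteristics gives a nearly flat solution on a smaller ball.

Since the eigenvalue is simple, the usual WKB construction for systems applies [La57]. At each order, the component of the amplitude orthogonal to the kernel is found algebraically, and the component in the kernel solves a linear ODE along the rays. We normalize the first entry $b$ of the amplitude so that $b|_{h=0}=1$ on $\sigma^\perp$. The leading transport equation involves only $\rho_0$, $\phi_0$ and $S$, and its solution is constant when $q=1$.

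This gives a solution up to $O(h^\infty)$, and Lemma 2.2 removes the error. The real and imaginary parts of the resulting vector give $v$ and $v'$. ∎

## 3. Rigidity of solutions with nearby Cauchy data

We now show that a solution whose Cauchy data are close to those of a bounded solution, or of a plane wave, is close to it in the interior. For $a_1,a_2\in\mathcal K$ we write
$$\dot q=q_1-q_2,\qquad \dot V=V_1-V_2,\qquad \delta=\|\dot q\|_{C^1(\overline\Omega)}+\|\dot V\|_{C^1(\overline\Omega)},\qquad\theta_0=\frac{n-1}3 .$$
The first lemma is a version of the Cauchy data estimate in [JNS23] that needs no a priori bound on $u_2$.

**Lemma 3.1.** *Let $P_{a_j}(u_j)=0$ in $\Omega$, with $\|u_1\|_{C^2}\le1$ and $\|\gamma(u_1-u_2)\|\le\varepsilon\le1$. Then*
$$\|u_1-u_2\|_{H^1}\le C\varepsilon+C\|(\dot q|u_1|^2+\dot V)u_1\|_{L^2}.$$

*Proof.* Pair the equation for $u_2$ with $x\cdot\nabla u_2+\theta_0u_2$. Since $H^1(\partial\Omega)\subseteq L^4(\partial\Omega)$, the boundary terms are bounded, and we obtain
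$$\int_\Omega\frac{4-n}6|\nabla u_2|^2+\Big(\frac{4-n}{12}q_2+\frac14x\cdot\nabla q_2\Big)|u_2|^4\,dx\le C+C\|u_2\|_{L^2}^2 .$$
For small $c_0$ this gives $\|u_2\|_{H^1}\le C$. Hence $z=u_2-u_1$ satisfies
$$|\Delta z|\le W|z|+|(\dot q|u_1|^2+\dot V)u_1|,\qquad\|W\|_{L^3}\le C.$$
We use the standard Carleman estimate with boundary terms (see [JNS23, Section 3]): for a suitable smooth $\varphi$ and all large $\tau$,
$$\tau^{3/2}\|e^{\tau\varphi}z\|_{L^2}+\tau^{1/2}\|e^{\tau\varphi}\nabla z\|_{L^2}\le C\|e^{\tau\varphi}\Delta z\|_{L^2}+C_\tau\|\gamma z\| .$$
Since $\|e^{\tau\varphi}Wz\|_{L^2}\le C\|e^{\tau\varphi}z\|_{H^1}$, the term containing $W$ is absorbed for a fixed large $\tau$. ∎

The next proposition is the main step in the proof of Theorem 1.1. Its constant grows only polynomially in $1/h$.

**Proposition 3.2.** *Let $u_1=u_{\omega,h}$ be the solution for $a_1$ given by Lemma 2.3. Let $u_2\in C^2(\overline\Omega)$ be any solution for $a_2$ with $\|\gamma(u_1-u_2)\|\le\varepsilon$. If $h\le h_0$ and $\varepsilon+\delta\le h^{10}$, then*
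$$\|u_2/u_1-1\|_{H^1(\Omega)}\le Ch^{-2}(\varepsilon+\delta).$$

*Proof.* Put $w=u_2/u_1$, $z=w-1$ and $s=|w|^2-1$. Since $\|1/u_1\|_{C^1}\le C$, we have $\|\gamma z\|\le C\varepsilon$. By (2.3),
$$\mathcal P(w)=(\dot q\rho^4|w|^2+h^2\dot V\rho^2)w . \tag{3.1}$$

We first choose a multiplier. Let $u^h$ be the approximate solution from Lemma 2.1, which is smooth in $h$, and define real functions $\theta,\psi$ by
$$\zeta=-\theta_0\frac{h\partial_hu^h}{u^h}=\theta+\frac ih\psi .$$
Then $\theta=\theta_0+O(h^2)$ and $\psi=\theta_0\phi_0+O(h^2)$. Equation (1.2) does not contain $h$, so differentiating $P_{a_1}(u^h)=O(h^\infty)$ in $h$ gives $\mathcal L\zeta=O(h^\infty)$.

We pair (3.1) with $Xw+\zeta w$. In addition to (2.4) we use
$$-\langle Qsw,Xw+\theta w\rangle\equiv\int_\Omega\tfrac14\operatorname{div}(QX)s^2-\theta Q(s+s^2)\,dx,$$
$$-\langle\mathcal P(w),ih^{-1}\psi w\rangle\equiv\int_\Omega\nabla\psi\cdot(h\rho^2j(w)+sJ)\,dx .$$
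The second formula follows from $\operatorname{Im}(\bar w\mathcal P(w))=h\operatorname{div}(h\rho^2j(w)+sJ)$. Adding the three formulas gives
$$-\langle\mathcal P(w),Xw+\zeta w\rangle\equiv\int_\Omega h^2A_\theta(\nabla w)+\big(\tfrac14\operatorname{div}(QX)-\theta Q\big)s^2+hY\cdot j(w)+ps\,dx, \tag{3.2}$$
where
$$Y=2\theta J+\rho^2\nabla\psi-\tilde J,\qquad p=J\cdot\nabla\psi-\theta Q-\tfrac12h^2\operatorname{div}(\rho^2\nabla\theta).$$
The boundary integrands are bounded by $C(|\nabla w|^2+|w||\nabla w|+|s|+s^2)$, so they contribute $O(\varepsilon)$.

For $q=1$ and $h=0$ the first two coefficients in (3.2) are
$$A_\theta(\xi)=\frac{4-n}6|\xi|^2,\qquad\tfrac14\operatorname{div}(QX)-\theta Q=\frac{4-n}{12}.$$
Hence they are uniformly positive.

The other two terms are small. Indeed $p=-\frac12\operatorname{Re}\mathcal L\zeta=O(h^\infty)$, and by (2.5),
$$Y=(3\theta_0-(n-1))J_0+O(h^2)=O(h^2),\qquad \operatorname{div}Y=h^{-1}\operatorname{Im}\mathcal L\zeta=O(h^\infty).$$
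Write $j(w)=\nabla\operatorname{Im}z+j(z)$ and integrate the first part by parts. This gives
$$\Big|h\int_\Omega Y\cdot j(w)\,dx\Big|\le Ch^3\|z\|_{H^1}^2+C\varepsilon+O(h^\infty)\|z\|_{L^2}.$$

By (3.1), the left side of (3.2) equals
$$-\int_\Omega\dot q\rho^4(\tfrac14X+\theta)|w|^4+h^2\dot V\rho^2(\tfrac12X+\theta)|w|^2\,dx .$$
After an integration by parts, this is bounded by $C\delta(1+\|s\|_{L^2}^2)$. Using the Poincaré inequality and absorbing the small terms, we conclude that
$$h^2\|z\|_{H^1}^2+\|s\|_{L^2}^2\le C(\varepsilon+\delta)+O(h^\infty).$$
In particular $\|z\|_{H^1}\le Ch^4$.

We can now use the linear estimate. By (3.1) and the embedding $H^1\subseteq L^6$, we have $\|\mathcal Lz\|_{L^2}\le C\delta+C\|z\|_{H^1}^2$. Thus (2.6) gives
$$\|z\|_{H^1}\le Ch^{-2}(\varepsilon+\delta)+Ch^2\|z\|_{H^1},$$
and the last term is absorbed. ∎

In what follows, $\dot q$ and $\dot V$ are extended by zero outside $\Omega$, and their Sobolev norms are taken on $\mathbb R^n$.

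**Lemma 3.3.** *Under the assumptions of Proposition 3.2,*
$$\Big|\int_\Omega e^{iS/h}b\,(\rho^4\dot q+h^2\rho^2\dot V)\,dx\Big|\le Ch^{-5}(\varepsilon+\delta^2)+O(h^\infty)\|(\dot q,\dot V)\|_{H^{-3}} . \tag{3.3}$$
*Here $\rho$ may be taken to be the function from Lemma 2.1.*

*Proof.* By (3.1), the function $\mathcal Lz-\rho^4\dot q-h^2\rho^2\dot V$ has $L^1$ norm at most
$$C(\delta\|z\|_{H^1}+\|z\|_{H^1}^2)\le Ch^{-4}(\varepsilon+\delta)^2.$$
If $v$ is either of the solutions in Lemma 2.4, Green's formula gives $|\langle\mathcal Lz,v\rangle|\le Ch^{-1}\varepsilon$. Combine the estimates for $v$ and $v'$. The smooth $O(h^\infty)$ errors in Lemmas 2.3 and 2.4 give the last term in (3.3). ∎

## 4. Linearization in the coefficients

In this section we prove Theorem 1.1. We first show that the integrals in (3.3) form an elliptic system.

Let $\omega$ run over the $n+1$ vectors $e_1,\dots,e_n,(e_1+e_2)/\sqrt2$. For each $\omega$ we replace $(\sigma,h)$ by the variable $\eta=\ell(\sigma)\sigma/h$. Then $\varphi(x,\eta)=S/h$ is homogeneous of degree one in $\eta$, and is close to $x\cdot\eta$ on $|\eta|=1$. Let $\chi(\eta)$ be smooth, equal to $1$ near infinity and supported where $h<h_0$. For distributions $f,g$ supported in $\overline\Omega$ put
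$$F_\omega(f,g)(\eta)=\chi(\eta)\int e^{i\varphi(x,\eta)}b\,(\rho^4f+h^2\rho^2g)\,dx .$$

**Lemma 4.1.** *Uniformly on $\mathcal K$,*
$$\|f\|_{L^2}+\|g\|_{H^{-2}}\le C\sum_\omega\|F_\omega(f,g)\|_{L^2}+C\|(f,g)\|_{H^{-3}}, \tag{4.1}$$
$$\big\||\eta|^{1/3}F_\omega(f,g)\big\|_{L^2}\le C\|(f,g)\|_{H^{1/3}} . \tag{4.2}$$
*If all the functions $F_\omega(f,g)$ decrease rapidly, then $f$ and $g$ are smooth.*

*Proof.* For a classical symbol $p$ vanishing near $\eta=0$, write $I_pf=\int e^{i\varphi}pf\,dx$. Since $B$ is convex,
$$\varphi(y,\eta)-\varphi(x,\eta)=(y-x)\cdot\Xi,\qquad \Xi=\int_0^1\nabla_x\varphi(x+t(y-x),\eta)\,dt .$$
The map $\eta\mapsto\Xi$ is a homogeneous diffeomorphism close to the identity. Taking $\Xi$ as the integration variable shows that $I_{p'}^*I_p$ is a pseudodifferential operator in $B$, whose order is the sum of the orders of $p$ and $p'$. The case $p'=p$ gives (4.2), and also the local $L^2$ boundedness of $I_\chi^*$.

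It follows that $(2\pi)^{-n}I_\chi^*F_\omega(f,g)=G_\omega f+H_\omega g$, where $G_\omega$ and $H_\omega$ have orders $0$ and $-2$. Their principal symbols are nearly flat. For $q=1$ and $|\xi|=1$ they equal
$$1\qquad\text{and}\qquad 2+4(\omega\cdot\xi)^2 .$$
The $n+1$ numbers $(\omega\cdot\xi)^2$ are never all equal. Indeed, if $\xi_l^2=1/n$ for all $l$, then $(\xi_1+\xi_2)^2/2$ is $0$ or $2/n$. Thus the $(n+1)\times2$ matrix of principal symbols is uniformly injective. The system has a left parametrix whose two rows have orders $0$ and $2$. This gives (4.1) and the last statement. ∎

The low frequencies are handled by small solutions. We use the density of products of solutions ([SU87] for $n=3$, and [Bu08, BTW20] for $n=2$) in the following form. If $V_1,V_2\in C^\infty(\overline B)$, $f\in L^\infty(B)$, and $\int fv_1v_2\,dx=0$ for all smooth solutions of $(\Delta+V_j)v_j=0$ in $B$, then $f=0$. By polarization and two applications of this fact, $f$ also vanishes if $\int fv^3v'\,dx=0$ for all real solutions $v,v'$ of one such equation with a real potential.

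**Lemma 4.2.** *If $a_1^k,a_2^k\in\mathcal K$ satisfy (1.3) with $\varepsilon_k\to0$, then $\delta_k\to0$.*

*Proof.* We may assume that $a_j^k\to a_j$, and we must show that $a_1=a_2$. Choose a ball $B\supseteq\overline\Omega$ in which $0$ is not a Dirichlet eigenvalue of either $\Delta+V_j$. Let $v,v'\in C^\infty(\overline B)$ be real solutions of $(\Delta+V_1)v=0$ and $(\Delta+V_2)v'=0$.

For small $t$, let $u_t^k$ be the small real solution for $a_1^k$ in $B$ with boundary value $tv$. As $k\to\infty$ it converges smoothly to $u_t=tv+O(t^3)$. By (1.3) there is a solution $u_t^k+z_t^k$ for $a_2^k$ in $\Omega$ with $\|\gamma z_t^k\|\le\varepsilon_k$. By Lemma 3.1, a subsequence of $z_t^k$ has a weak limit $z_t$ in $H^1$. This limit has zero Cauchy data and satisfies
$$(\Delta+V_2)z_t+q_2\big(|u_t+z_t|^2(u_t+z_t)-u_t^3\big)=(\dot qu_t^2+\dot V)u_t,$$
$$\|z_t\|_{H^1}\le C\|(\dot qu_t^2+\dot V)u_t\|_{L^2}.$$
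Integrating against $v'$ gives $t\int_\Omega\dot Vvv'\,dx=O(t^3)$, so $\dot V=0$. Then $\|z_t\|_{H^1}=O(t^3)$, and the same computation gives $t^3\int_\Omega\dot qv^3v'\,dx=O(t^5)$. Hence $\dot q=0$. ∎

*Proof of Theorem 1.1.* Put $m=\|\dot q\|_{L^2}+\|\dot V\|_{H^{-2}}$. Interpolation in $\Omega$ with the bounds on $\mathcal K$ gives
$$\|(\dot q,\dot V)\|_{C^l(\overline\Omega)}\le C_{l,\nu}m^{1-\nu}\qquad\text{for all }l\text{ and all }0<\nu<1. \tag{4.3}$$
It is therefore enough to prove $m\le C\varepsilon^\mu$ for each $\mu<1$.

Suppose that there are pairs with $m_k>k\varepsilon_k^\mu$. Then $\varepsilon_k\to0$. By Lemma 4.2 we may assume that $a_1^k$ and $a_2^k$ have a common limit $(q,V)$, so that $m_k\to0$. We now omit the index $k$.

Choose $\alpha>0$ with $3\alpha<\kappa$, $7\alpha<1/\mu-1$ and $20\alpha<1$, and put $T=m^{-\alpha}$. We have $\varepsilon\le m^{1/\mu}$, and $\delta\le Cm^{1-\alpha/6}$ by (4.3). If $|\eta|\le T$, then $h\ge1/T$. For large $k$ it follows that
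$$\|u_{\omega,h}\|_{C^2}\le CT^3\le\varepsilon^{-\kappa},\qquad\varepsilon+\delta\le h^{10}.$$
Thus (1.3) provides a solution $u_2$ to which Lemma 3.3 applies.

For $|\eta|\ge T$ we use (4.2), noting that the zero extensions satisfy $\|(\dot q,\dot V)\|_{H^{1/3}}\le C\delta$. Then (4.1) gives
$$m\le CT^7(\varepsilon+\delta^2)+CT^{-1/3}\delta+C\|(\dot q,\dot V)\|_{H^{-3}}=o(m)+C\|(\dot q,\dot V)\|_{H^{-3}} .$$
Hence a subsequence of $(\dot q,\dot V)/m$ converges in $H^{-3}$ to a pair $(f,g)\ne0$ supported in $\overline\Omega$.

Along a further subsequence the phases and amplitudes converge smoothly, and Lemma 4.1 holds for the limiting operators. Divide (3.3) by $m$ and let $k\to\infty$ with $\eta$ fixed. This shows that $F_\omega(f,g)$ decreases rapidly. Thus $f$ and $g$ are smooth.

It remains to show that they vanish. Let $v,v',u_t^k,z_t^k$ be as in the proof of Lemma 4.2. Let $v_t^k$ solve
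$$(\Delta+V_1^k+3q_1^k(u_t^k)^2)v_t^k=0\ \text{ in }B,\qquad v_t^k|_{\partial B}=v'.$$
By Lemma 3.1 we have $\|z_t^k\|_{H^1}\le C(\varepsilon+\delta)$. Subtracting the two nonlinear equations gives, in $L^1(\Omega)$,
$$(\Delta+V_1^k+3q_1^k(u_t^k)^2)\operatorname{Re}z_t^k=(\dot q(u_t^k)^2+\dot V)u_t^k+O((\varepsilon+\delta)^2).$$
Integrate against $v_t^k$, divide by $m$ and let $k\to\infty$. Since $\varepsilon+\delta^2=o(m)$, we obtain
$$\int(fu_t^2+g)u_tv_t\,dx=0,\qquad u_t=tv+O(t^3),\quad v_t=v'+O(t^2).$$
The term of order $t$ gives $\int gvv'\,dx=0$ for all $v,v'$, so $g=0$. The term of order $t^3$ then gives $\int fv^3v'\,dx=0$, so $f=0$. This contradiction proves the theorem. ∎

## 5. Concentrating solutions

We turn to (1.4) and write $L=\Delta_g+V$. All constants are uniform over the compact sets in Theorem 1.2. In arguments by contradiction, the coefficients may vary along a convergent sequence. We extend them to a manifold $\tilde M$, obtained by attaching to $M$ a collar so thin that $0$ is still not a Dirichlet eigenvalue.

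Let $v_e$ solve $Lv_e=0$ in $M$ with $v_e|_\Sigma=e$, and let $\Lambda e=\partial_\nu v_e\,dS$. Fix the finite dimensional space $E\subseteq C^\infty(\Sigma)$ given by Lemma A.1. Define $\Pi:M\to E^*\setminus\{0\}$ and $I(u)\in E^*$ by
$$\Pi(x)(e)=v_e(x),\qquad I(u)=\int_Mu^5\,\Pi\,dV .$$
If $u$ solves (1.4), Green's formula gives
$$I(u)(e)=\int_\Sigma u\,\Lambda e-e\,\partial_\nu u\,dS . \tag{5.1}$$
We first show that $I(u)$ can be made approximately parallel to $\Pi(x_0)$ for any given $x_0$. We then show that no other directions occur.

**Lemma 5.1.** *If $t>0$ is small and $d(x_0,\Sigma)\ge t^{1/1000}$, there is a smooth solution $u$ of (1.4) with*
$$\mathcal E(u)\le\tfrac54\mathcal S,\qquad\|\gamma u\|_*\le Ct^{33/100},\qquad I(u)=c_*t^{1/2}\Pi(x_0)+O(t^{3/2}),$$
*where $c_*=\int_{\mathbb R^3}U^5\,dy$.*

*Proof.* We solve the equation on $\tilde M$. Use normal coordinates at $x_0$, let $r$ be the distance to $x_0$, and fix a radial cutoff $\chi$ equal to $1$ near $x_0$. Put
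$$U_t=t^{-1/2}U(x/t),\qquad W=\chi U_t,\qquad Z_0=\chi t\partial_tU_t,\qquad Z_i=\chi t\partial_iU_t\quad(1\le i\le3).$$
Recall that $\Delta U+U^5=0$ and $g_{ij}=\delta_{ij}+O(r^2)$. It follows that each of $W$, $Z_i$, $LW+W^5$ and $(L+5W^4)Z_i$ is bounded by $Ct^{1/2}(t+r)^{-1}$.

We begin with the linear problem. For $F\in H^{-1}(\tilde M)$ there are unique $z\in H_0^1(\tilde M)$ and $c\in\mathbb R^4$ such that
$$(L+5W^4)z=F+\sum_jc_jW^4Z_j,\qquad\int W^4Z_iz=0\quad(0\le i\le3), \tag{5.2}$$
and one has $\|z\|_{H^1}+|c|\le C\|F\|_{H^{-1}}$.

The problem has index zero, so it suffices to prove the estimate. Suppose that $\|z\|_{H^1}+|c|=1$ while $F\to0$ and $t\to0$. Testing with $Z_i$ gives $c\to0$. Any weak limit of $z$ lies in the kernel of $L$, and hence vanishes. Any weak limit of $t^{1/2}z(t\,\cdot)$ lies in the kernel of $\Delta+5U^4$ in $\dot H^1(\mathbb R^3)$. This kernel is spanned by the infinitesimal dilation and translations of $U$ [Re90, BE91], so this limit vanishes by the orthogonality conditions. Thus $\int(1+W^4)z^2\to0$. Testing (5.2) with $z$ gives $z\to0$ in $H^1$, a contradiction.

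Next let $w\in H_0^1(\tilde M)$ solve $Lw=-LW-W^5$. The $W^{2,p}$ estimates for $p<3$ give $\|w\|_{C^{9/10}}\le Ct^{1/2}$. Let $A=(A_0,A')\in\mathbb R^4$ with $|A|\le t^{1/3}$. Lemma A.1, applied on $\tilde M$, gives a solution of $Lv=0$ that depends affinely on $A$ and satisfies
$$v(x_0)=-w(x_0)+tA_0,\qquad\nabla v(x_0)=A',\qquad\|v\|_{C^2}\le Ct^{1/3}.$$
Then $b=w+v$ satisfies
$$b=tA_0+A'\cdot x+O(t^{1/2}r^{9/10}+t^{1/3}r^2),\qquad|b|\le Ct^{1/3}(t+r). \tag{5.3}$$

The function $u=W+b+z$ solves (1.4) if
$$(L+5W^4)z=-5W^4b-N(b+z),\qquad N(\xi):=(W+\xi)^5-W^5-5W^4\xi .$$
We have $|N(b)|\le C(W^3b^2+|b|^5)$, so (5.3) gives
$$\|W^4b\|_{L^{6/5}}+\|N(b)\|_{L^{6/5}}\le Ct^{5/3}.$$
On the ball $\|z\|_{H^1}\le t$, the map $z\mapsto N(b+z)\in L^{6/5}$ has Lipschitz constant at most $Ct^{1/3}$. The contraction principle therefore solves (5.2) with $F=-5W^4b-N(b+z)$. The solution is continuous in $A$, and $\|z\|_{H^1}\le Ct^{5/3}$.

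We now choose $A$ so that $c=0$. Testing with $Z_i$ gives
$$\sum_jc_j\int W^4Z_jZ_i=5\int W^4bZ_i+\int N(b+z)Z_i+\int z(L+5W^4)Z_i .$$
The matrix on the left is invertible. The last integral and $\int N(b)Z_i$ are $O(t^{13/6})$, and replacing $N(b)$ by $N(b+z)$ costs $O(t^2)$. By (5.3) and parity,
$$5\int W^4bZ_i=\kappa_it^{3/2}A_i+O(t^{19/10}),\qquad\kappa_0=c_*/2,\quad\kappa_1=\kappa_2=\kappa_3=-c_* .$$
Thus the condition $c=0$ takes the form $A=G(A)$, with $G$ continuous and $|G|\le Ct^{2/5}$. Brouwer's theorem gives a solution with $|A|\le t^{1/3}$.

The resulting $H^1$ solution $u$ is smooth by the standard regularity theory at the critical exponent. We have $\int_{\tilde M}u^6=\mathcal S+o(1)$ and $\|u^5-W^5\|_{L^{6/5}}\le Ct^{5/3}$. This gives the claims on $\mathcal E(u)$ and $I(u)$.

Finally let $d=t^{1/1000}$. On balls of radius $d/2$ centred on $\Sigma$ one has $\|u\|_{L^6}\le Ct^{1/3}$. The scaled interior estimate for solutions with small $L^6$ norm gives $\|\gamma u\|_*\le Cd^{-5/2}t^{1/3}\le Ct^{33/100}$. ∎

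**Lemma 5.2.** *Let $u$ solve (1.4), and suppose that $s=\|\gamma u\|_*$ is sufficiently small.*

*(a) If $\mathcal E(u)\le\frac34\mathcal S$, then $\|u^5\|_{L^1}\le Cs^5$.*

*(b) If $\mathcal E(u)\le\frac74\mathcal S$, then $\operatorname{dist}(I(u),\mathbb R\,\Pi(M))\le Cs^{5/3}$.*

*Proof.* We first recall the usual lower bound for the energy of a concentration. Let $v_k$ be the positive or negative parts of solutions with $|u_k|<1$ on $\Sigma$. Suppose that $A_k=v_k(x_k)\to\infty$, that $v_k\le2A_k$ on $B(x_k,r_k)$, and that $A_k^2r_k\to\infty$. Then
$$\liminf\int_{B(x_k,r_k)}v_k^6\ge\mathcal S . \tag{5.4}$$
To see this, extend $(v_k-1)_+$ by zero, divide by $A_k$, and dilate by $A_k^2$ around $x_k$. These bounded subsolutions are bounded in $H^1_{\rm loc}$. A subsequence converges to a function $v\ge0$ on $\mathbb R^3$ with $-\Delta v\le v^5$, and $v\ne0$ by the mean value inequality. If $v\in L^6$, testing with cutoffs of $v$ and using the sharp Sobolev inequality gives $\mathcal S^{2/3}\|v\|_{L^6}^2\le\|v\|_{L^6}^6$. This proves (5.4).

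In case (a), applying (5.4) at maximum points shows that $|u|\le C$. In case (b) it shows that one of $u_+$ and $u_-$ is bounded by $C$. After a change of sign we may assume that $u_-\le C$.

Let $y$ be a maximum point of $u_+$. We claim that
$$|u(x)|\le C\,d(x,y)^{-1/2}. \tag{5.5}$$
Otherwise, along a sequence of solutions, choose $x$ maximizing $d(x,y)^{1/2}u_+(x)$. Then (5.4) applies to the two disjoint balls of radius $d(x,y)/2$ around $x$ and $y$, which contradicts the energy bound.

Put $m=\|u^5\|_{L^1}$ and $\tau=s+m$. We have $\tau\to0$ as $s\to0$. Indeed, the solutions are bounded in $H^1$, and a weak limit solves the equation with zero Cauchy data. By (5.5) the limit is locally bounded away from one point, so it vanishes by unique continuation. The convergence is strong in $L^5$.

Since $L^{-1}$ maps $L^2$ to $L^\infty$, duality gives $\|u\|_{L^2}\le C\tau$. By (5.5), $u$ solves a linear equation whose potential is bounded by $Cd(x,y)^{-2}$. Also $\Delta_gu_-\ge-Cu_-$. The local maximum principle gives
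$$|u(x)|\le C\tau\,d(x,y)^{-3/2},\qquad u_-\le C\tau .$$
In case (a) the second bound holds for both signs. Then $m\le C(s+m)^5$, which proves (a).

In case (b), the integral of $|u|^5$ outside $B(y,\tau^{2/3})$ is $O(\tau^2)$, and $\int u_-^5=O(\tau^5)$. Hence
$$I(u)=m\Pi(y)+O(\tau^{5/3}).$$
By (5.1) we have $|I(u)|\le Cs$, and $|\Pi(y)|$ is bounded below. Thus $\tau\le Cs$, which proves (b). ∎

## 6. Recovery of the metric

We now compare the cones $\mathbb R\,\Pi_j(M_j)$ and read off the coefficients from them.

*Proof of Theorem 1.2.* We write $F\approx G$ if $\|F-G\|_{C^k}\le C_k\varepsilon^\mu$ for all $k$, where the absolute constant $\mu$ may decrease from line to line. For families bounded in $C^\infty$, such an estimate in $L^1$ implies $F\approx G$ by interpolation.

First apply the assumption to the small solution with boundary value $\varepsilon^{1/5}e$, where $e\in E$ and $|e|=1$. Every solution of (1.4) satisfies $\|\partial_\nu u\,dS-\Lambda(u|_\Sigma)\|_{L^1}\le C\|u^5\|_{L^1}$, by duality with the $L^\infty$ estimate for the Dirichlet problem. Lemma 5.2(a) therefore gives
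$$\|(\Lambda_1-\Lambda_2)e\|_{L^1}\le C\varepsilon^{4/5}|e|,\qquad e\in E . \tag{6.1}$$

Next apply the assumption to the solution $u_1$ of Lemma 5.1 with $t=\varepsilon$. By (5.1) and (6.1), $|I_1(u_1)-I_2(u_2)|\le C\varepsilon^{4/5}$. By Lemma 5.2(b), $I_2(u_2)$ lies within $C\varepsilon^{11/20}$ of the cone $\mathbb R\,\Pi_2(M_2)$. Divide by $\varepsilon^{1/2}$, and use the Lipschitz bound on $\Pi_1$ for points near $\Sigma$. We obtain
$$\operatorname{dist}(\Pi_1(x),\mathbb R\,\Pi_2(M_2))\le C\varepsilon^{1/1000},\qquad x\in M_1 . \tag{6.2}$$

Extend $\Pi_2$ smoothly to a thin exterior collar. By Lemma A.1, the map $(\beta,y)\mapsto\beta^{-1}\Pi_2(y)$ is an embedding, with uniform bounds when $\beta$ lies in a compact subset of $\mathbb R\setminus\{0\}$. Its image has a tubular neighbourhood of uniform size, and this contains $\Pi_1(M_1)$ by (6.2). The nearest point projection defines maps $\beta(x)$ and $\Psi(x)$, bounded in $C^\infty$, such that
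$$\Pi_1\approx\beta^{-1}\Pi_2\circ\Psi . \tag{6.3}$$
On $\Sigma$ we have $\Pi_1=\Pi_2$, so $\beta=1$ and $\Psi=\mathrm{Id}$ there. Since $M_1$ is connected, $\beta\ge c>0$.

The maps induced by $\Pi_1$ into the projective space of $E^*$ form a compact family of embeddings. Hence (6.3) shows that $\Psi$ is an embedding with uniformly invertible differential. The connected open set $\Psi(M_1\setminus\Sigma)$ does not meet $\Sigma$. It lies within $o(1)$ of $M_2$ and its volume is bounded below, so it is contained in $M_2\setminus\Sigma$. It is also relatively closed there. Thus $\Psi:M_1\to M_2$ is a diffeomorphism.

Let $(\tilde g,\tilde V)$ be given by the formula for $T_{\Psi,\beta}(g_2,V_2)$, and put $\tilde L=\Delta_{\tilde g}+\tilde V$. Then $\tilde L(\beta^{-1}\Pi_2\circ\Psi)=0$, so $\tilde L\Pi_1\approx0$. At each point, $\tilde L$ and $L_1$ are linear functionals on $2$-jets, and by Lemma A.1(a) the first is $O(\varepsilon^\mu)$ on the kernel of the second. Hence, coefficient by coefficient,
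$$\tilde L\approx\alpha L_1,\qquad\alpha=\tfrac13\operatorname{tr}(\tilde g^{-1}g_1).$$
In particular $\tilde g\approx\alpha^{-1}g_1$. In three dimensions
$$\Delta_{\alpha^{-1}g_1}=\alpha\Delta_{g_1}-\tfrac12\langle d\alpha,d\,\cdot\,\rangle_{g_1},$$
so the first order terms give $d\alpha\approx0$. Thus $\alpha\approx\alpha_0$ for a constant $\alpha_0$, which is bounded above and away from zero.

Taking conormal derivatives in (6.3) gives $\Lambda_2e\approx\alpha_0^{-1/2}\Lambda_1e+e\,\partial_\nu\beta\,dS$, where the last term refers to $\Psi^*g_2$. By (6.1),
$$(1-\alpha_0^{-1/2})\Lambda_1e\approx e\,\partial_\nu\beta\,dS,\qquad e\in E,\ |e|\le1 .$$
At each point of $\Sigma$, the values of $e$ and $\Lambda_1e$ can be prescribed independently by Lemma A.1(a). Therefore $\alpha_0\approx1$ and $\partial_\nu\beta\approx0$, and so $(\tilde g,\tilde V)\approx(g_1,V_1)$.

Finally, subtract from $\beta$ a function that is $\approx0$, vanishes on $\Sigma$ and has normal derivative $\partial_\nu\beta$. This makes $\partial_\nu\beta$ vanish and preserves the estimate. ∎

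## 7. The Liouville equation

For this equation the total mass is a boundary quantity, so no energy condition is needed. Let $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ be the Dirichlet Green function of $\Omega$. We use two known results.

1. [EGP05] Let $W\in C^\infty(\overline\Omega)$ be positive, and let $x_0$ be a nondegenerate critical point of $\log W(x)+4\pi H(x,x)$. For small $t>0$ there are solutions of $\Delta v_t+tWe^{v_t}=0$ with $v_t|_{\partial\Omega}=0$. As $t\to0$, they satisfy $tWe^{v_t}\rightharpoonup8\pi\delta_{x_0}$, and $v_t\to8\pi G(\cdot,x_0)$ in $C^1$ away from $x_0$.

2. [BM91, LS94] Let $K$ be smooth and positive, and let $\Delta u_k+Ke^{u_k}=0$ with $\int e^{u_k}\le C$. Then every interior atom of a weak limit of $Ke^{u_k}$ has mass in $8\pi\mathbb N$.

*Proof of Theorem 1.3.* Fix $x_0\in\Omega'$. Choose a harmonic polynomial $p$ of degree two such that $x_0$ is a nondegenerate critical point of $\log K_1+p+4\pi H(x,x)$. Its coefficients can be bounded in terms of $A$ and $\Omega'$. Apply the first result with $W=K_1e^p$. Then $u_1=v_t+p+\log t$ solves the first equation, and $\|\nabla u_1\|_{L^2(\partial\Omega)}\le R$ for small $t$, with $R=R(A,\Omega',\Omega)$.

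Let $u_2$ be given by the assumption, and put $m_j=K_je^{u_j}dx$. Green's formula gives
$$\Big|\int\phi\,d(m_1-m_2)\Big|\le C\varepsilon\qquad\text{for }\phi=1,\ x_1,\ x_2 . \tag{7.1}$$
Along a sequence $t\to0$, the measures $m_2$ converge weakly to a measure $m$ on $\overline\Omega$.

The Cauchy data of $u_2-\log t$ are bounded in $H^1\times L^2$. Hence $|\int\phi\,dm|\le C\|\phi\|_{L^2(\partial\Omega)}$ for all harmonic $\phi\in C^\infty(\overline\Omega)$. Taking $\phi\ge0$ with concentrated boundary values shows that $m$ has no atom on $\partial\Omega$.

Moreover $u_2\le\log t+C+\int G(\cdot,y)\,dm_2(y)$. A point of $\overline\Omega$ that is not an atom of $m$ has a neighbourhood of $m_2$-mass at most $2\pi$ for small $t$. By Jensen's inequality, $\int e^{u_2}\le Ct$ on a smaller neighbourhood. Thus $m$ consists of interior atoms. By the second result and (7.1), for small $\varepsilon_0$ we obtain
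$$m=8\pi\delta_y,\qquad|y-x_0|\le C\varepsilon .$$

Multiplying the equation for $u_j$ by $\nabla u_j$ gives the Pohozaev identity
$$\int_\Omega\nabla\log K_j\,dm_j=\int_{\partial\Omega}\partial_\nu u_j\nabla u_j-\tfrac12|\nabla u_j|^2\nu+K_je^{u_j}\nu\,dS .$$
The two right sides differ by $O(\varepsilon+t)$. Letting $t\to0$, we get $|\nabla\log K_1(x_0)-\nabla\log K_2(y)|\le C\varepsilon$. The $C^2$ bound on $\log K_2$ allows us to replace $y$ by $x_0$. ∎

## Appendix A. Runge approximation

The following finite dimensional form of the Runge property is standard; compare [LLS20, BLST25].

**Lemma A.1.** *For compact sets of coefficients as in Theorem 1.2, there is a finite dimensional space $E\subseteq C^\infty(\Sigma)$ such that the following hold on both manifolds.*

*(a) For each $x\in M$, the map taking $e\in E$ to the $2$-jet of $v_e$ at $x$ is onto the hyperplane $\{Lv(x)=0\}$. It has a uniformly bounded right inverse. In particular, the $1$-jet can be prescribed freely.*

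*(b) If $x\ne y$, then $\Pi(x)$ and $\Pi(y)$ are linearly independent.*

*Proof.* Fix $L$ and two distinct points $x,y\in M$. Let $f$ be a distribution of order at most two, supported in $\{x,y\}$, that annihilates all smooth solutions of $Lv=0$ on $\tilde M$. Solve $Lw=f$ with $w|_{\partial\tilde M}=0$. Green's formula gives $\partial_\nu w|_{\partial\tilde M}=0$, so $w$ is supported in $\{x,y\}$ by unique continuation. By ellipticity $w$ has order zero. Hence $f$ is a linear combination of $L\delta_x$ and $L\delta_y$. In other words, the equation is the only constraint on the $2$-jets of solutions at the two points.

For a given $L$ and given points, (a) and (b) therefore hold for some finite dimensional $E$. Both are open rank conditions. Compactness gives one space for which (a) holds uniformly. This implies (b) in a uniform neighbourhood of the diagonal, and a second compactness argument covers the remaining pairs. ∎

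## References

[Al88] G. Alessandrini, *Stable determination of conductivity by boundary measurements*, Appl. Anal. 27 (1988).

[BF13] C. Barsi, J. W. Fleischer, *Nonlinear Abbe theory*, Nature Photonics 7 (2013).

[BT66] V. I. Bespalov, V. I. Talanov, *Filamentary structure of light beams in nonlinear liquids*, JETP Lett. 3 (1966).

[BE91] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).

[BTW20] E. Blåsten, L. Tzou, J.-N. Wang, *Uniqueness for the inverse boundary value problem with singular potentials in 2D*, Math. Z. 295 (2020).

[BM91] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. PDE 16 (1991).

[Bu08] A. L. Bukhgeim, *Recovering a potential from Cauchy data in the two-dimensional case*, J. Inverse Ill-Posed Probl. 16 (2008).

[BLST25] L. Busch, T. Liimatainen, M. Salo, L. Tzou, *Generalized boundary rigidity and minimal surface transform*, arXiv:2510.23366.

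[Ch22] M. Choulli, *Hölder stability for a semilinear elliptic inverse problem*, arXiv:2206.06746.

[CHY20] M. Choulli, G. Hu, M. Yamamoto, *Stability inequality for a semilinear elliptic inverse problem*, arXiv:2001.10940.

[EGP05] P. Esposito, M. Grossi, A. Pistoia, *On the existence of blowing-up solutions for a mean field equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005).

[FO20] A. Feizmohammadi, L. Oksanen, *An inverse problem for a semi-linear elliptic equation in Riemannian geometries*, J. Differential Equations 269 (2020).

[Gr03] P. Gravejat, *A non-existence result for supersonic travelling waves in the Gross–Pitaevskii equation*, Comm. Math. Phys. 243 (2003).

[GKM22] R. Griesmaier, M. Knöller, R. Mandel, *Inverse medium scattering for a nonlinear Helmholtz equation*, J. Math. Anal. Appl. 515 (2022).

[IS94] V. Isakov, J. Sylvester, *Global uniqueness for a semilinear elliptic inverse problem*, Comm. Pure Appl. Math. 47 (1994).

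[JNS23] D. Johansson, J. Nurminen, M. Salo, *Inverse problems for semilinear elliptic PDE with a general nonlinearity $a(x,u)$*, arXiv preprint, December 2023.

[JNS25] D. Johansson, J. Nurminen, M. Salo, *Inverse problems for semilinear elliptic equations with low regularity*, arXiv:2505.05278.

[Ki23] Y. Kian, *Lipschitz and Hölder stable determination of nonlinear terms for elliptic equations*, Nonlinearity 36 (2023).

[KLU18] Y. Kurylev, M. Lassas, G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations*, Invent. Math. 212 (2018).

[LLLS21] M. Lassas, T. Liimatainen, Y.-H. Lin, M. Salo, *Inverse problems for elliptic equations with power type nonlinearities*, J. Math. Pures Appl. 145 (2021).

[LLS20] M. Lassas, T. Liimatainen, M. Salo, *The Poisson embedding approach to the Calderón problem*, Math. Ann. 377 (2020).

[LM99] L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999).

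[La57] P. D. Lax, *Asymptotic solutions of oscillatory initial value problems*, Duke Math. J. 24 (1957).

[LS94] Y. Y. Li, I. Shafrir, *Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two*, Indiana Univ. Math. J. 43 (1994).

[Li26a] Y.-H. Lin, *Affine section tomography for inverse source problems in $k$-Hessian equations with restricted large boundary data*, arXiv:2607.04662.

[Li26b] Y.-H. Lin, *The Calderón problem for the infinity Laplacian with large affine boundary data*, arXiv:2608.17797.

[LSX22] S. Lu, M. Salo, B. Xu, *Increasing stability in the linearized inverse Schrödinger potential problem with power type nonlinearities*, Inverse Problems 38 (2022).

[Ma01] N. Mandache, *Exponential instability in an inverse problem for the Schrödinger equation*, Inverse Problems 17 (2001).

[OA26] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, September 2026.

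[Re90] O. Rey, *The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent*, J. Funct. Anal. 89 (1990).

[SU09] P. Stefanov, G. Uhlmann, *Linearizing non-linear inverse problems and an application to inverse backscattering*, J. Funct. Anal. 256 (2009).

[SU87] J. Sylvester, G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. 125 (1987).

**Remark 3.4** (supplement to Section 3, cited in the introduction). Proposition 3.2 has a converse. If $\delta\le h^{10}$, the contraction argument of Lemma 2.3 solves (3.1) in $B$, using the smooth extensions of the coefficients, with $\|w-1\|_{H^2}\le Ch^{-4}\delta$. Thus $u_2=u_{\omega,h}w$ is a solution for $a_2$ with $\|\gamma(u_{\omega,h}-u_2)\|\le Ch^{-6}\delta$.
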